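\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,geometry,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\rmd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Nonlinear stability under discretization]{Sharp approximation of Lyapunov exponents and nonlinear stability under discretization of a stochastic autoparametric system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37M25, 37H15, 60H35}

\begin{abstract}
Chen, Hong and Wang proposed a discretization of a randomly forced block-and-pendulum system that keeps the sign of the Lyapunov exponent $\lambda_0$ of the single mode solution. We show that the numerical exponent has an expansion in the step size to every order. It converges with order one, and this order is exact for almost all parameters. We then classify the long-time behavior of the nonlinear system, for all parameters, by $\lambda_0$ and the exponent $\lambda_\pi$ of the inverted pendulum. A stationary measure with a moving pendulum exists if and only if both exponents are positive. If one is negative, the pendulum almost surely comes to rest. When $\lambda_0\lambda_\pi\neq0$, the discretization has the same behavior from every initial state. Finally, we give parameters with $\lambda_\pi<0<\lambda_0$. Thus $\lambda_0>0$ alone does not produce the stationary measure conjectured by Baxendale and Namachchivaya.
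\end{abstract}
\keywords{Single mode solution $\cdot$ Lyapunov exponent $\cdot$ Error expansion $\cdot$ Stationary measure $\cdot$ Stability}
\maketitle

\section{Introduction}
In an autoparametric system, a forced oscillator acts on a second oscillator through the coefficients of its equation. The second oscillator may stay at rest, or it may start to move and draw energy from the first. Deciding between these outcomes is the basic problem in the theory of autoparametric vibration absorbers.

We study a pendulum attached to a block that is driven by white noise:
\begin{equation}\label{SDE}
\left\{\begin{aligned}
&\ddot\ell+2\zeta_1\dot\ell+\kappa_1\ell-\gamma(\ddot\vartheta\sin\vartheta+\dot\vartheta^2\cos\vartheta)=\sigma\dot W,\\
&\ddot\vartheta+2\zeta_2\dot\vartheta+(\kappa_2-\ddot\ell)\sin\vartheta=0.
\end{aligned}\right.
\end{equation}
Here $\zeta_1,\zeta_2,\kappa_1,\kappa_2,\sigma>0$ and $0<\gamma<1$. The state space $\N=\R^2\times\R/2\pi\mathbb Z\times\R$ contains two invariant planes $\N_*=\{\vartheta=*,\ \dot\vartheta=0\}$, $*\in\{0,\pi\}$, with transverse Lyapunov exponents $\lambda_0$ and $\lambda_\pi$. The motion on $\N_0$ is the single mode solution. We write $\N_+=\N\setminus(\N_0\cup\N_\pi)$.

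Baxendale and Namachchivaya \cite{BN} found the small noise asymptotics of $\lambda_0$; see also \cite{Bax25} for moment exponents. Recently, Chen, Hong and Wang \cite{CHW} introduced a linearly implicit method for \eqref{SDE}. They proved that its random attractor converges in the Hausdorff semi-distance, and that its exponent $\lambda_0^\tau$ has the sign of $\lambda_0\ne0$ for small step size $\tau$. Their bound for $|\lambda_0^\tau-\lambda_0|$ is the sum of $C\tau^{1/2}$, two mixing terms and a finite-time error, and no rate of convergence is derived from it. This leaves a first question:
\begin{itemize}
\item[(Q1)] What is the exact order of $\lambda_0^\tau-\lambda_0$?
\end{itemize}

The exponent describes only the linearized equation. For the nonlinear system, \cite[Conjecture 2.1]{BN}, in the form recorded as open in \cite[Section 2.1]{CHW}, asserts that $\N_+$ carries a stationary measure whenever $\lambda_0>0$. This gives a second question:
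\begin{itemize}
\item[(Q2)] When does the pendulum of the nonlinear system keep moving, and does the numerical method give the same answer?
\end{itemize}

For (Q1), Theorem \ref{th:expansion} expands $\lambda_*^\tau$ in powers of $\tau$ to every order. The error is $O(\tau)$ for all parameters and is not $o(\tau)$ for almost all of them. For (Q2), Theorem \ref{th:class} gives the following classification on $\N_+$.
\begin{itemize}
\item If $\min\{\lambda_0,\lambda_\pi\}<0$, almost every trajectory converges exponentially to a plane with negative exponent.
\item If $\min\{\lambda_0,\lambda_\pi\}=0$, there is neither convergence to a plane nor a stationary measure.
\item If $\min\{\lambda_0,\lambda_\pi\}>0$, there is a unique stationary measure, and it attracts exponentially.
\end{itemize}
If $\lambda_0\lambda_\pi\ne0$, the method obeys the same classification below a step size that does not depend on the initial state. Theorem \ref{th:counter} shows that $\lambda_\pi<0<\lambda_0$ occurs. Hence the conjecture is false in the above form, and $\lambda_\pi>0$ is exactly the missing hypothesis. We do not strengthen the result of \cite{CHW} on attractors, and we do not classify the discrete dynamics when $\lambda_0\lambda_\pi=0$.

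Convergence rates for numerical Lyapunov exponents go back to Talay \cite{Talay} and Grorud and Talay \cite{GT}. We follow the approach to long-time errors in \cite{TT,MST}, based on the Poisson equation, which needs no mixing rate for the numerical chain. The difficulty is to bound the derivatives of the solution, since the noise is degenerate and the drift has unbounded derivatives. We do this by killing the process on a large compact set.

For the nonlinear system we use Lyapunov functions that behave like a small power of the distance to a plane. This idea is due to Baxendale and Stroock \cite{BS,Bax91}, and \cite{Bax91} also treats a zero exponent. It underlies the theory of stochastic persistence \cite{Benaim,HN} and the analysis of the Lorenz system in \cite{CZH}; see \cite{BHT,NS} for further developments. Here the construction has to be uniform in $\tau$ and to cover a zero exponent on a noncompact plane. The counterexample is a random version of Kapitza's stabilization of the inverted pendulum \cite{Kapitza}. It is found by a moment expansion in the spirit of \cite{DG}.

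Section \ref{Sec:pre} recalls the method and states the basic estimates. Section \ref{Sec:lambda} treats the numerical Lyapunov exponents, Section \ref{Sec:class} the nonlinear dynamics, and Section \ref{Sec:counter} the counterexample. Section \ref{Sec:proof} proves two propositions from Section \ref{Sec:pre}, and the appendix contains the moment calculation.

\section{Preliminary}\label{Sec:pre}
The positive constants $c,C$ may change from line to line and do not depend on $\tau$. We always take $0\le\tau\le\tau_0$, where $\tau_0>0$ is decreased when necessary. The value $\tau=0$ refers to the differential equation, whose generator is $\LL=\LL^0$. For $\tau>0$, time runs through $t_k=k\tau$, time integrals are Riemann sums, and $\LL^\tau f=\tau^{-1}(P_\tau f-f)$, where $P_\tau$ is the one-step transition operator. Stationary measures are probability measures.

\subsection{Numerical method and linearization}
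Let $s=(1-\gamma\sin^2\vartheta)^{-1/2}$, $v=\dot\ell-\gamma\dot\vartheta\sin\vartheta$ and $y=\dot\vartheta/s$. In the variables $X=(\ell,v,\vartheta,y)$ of \cite[Section 4]{CHW}, system \eqref{SDE} reads
\begin{equation}\label{system}
\begin{aligned}
\rmd\ell&=(v+\gamma sy\sin\vartheta)\rmd t,&
\rmd v&=-\kappa_1\ell\,\rmd t-2\zeta_1\rmd\ell+\sigma\rmd W,\\
\rmd\vartheta&=sy\,\rmd t,&
\rmd y&=-2\zeta_2s^2y\,\rmd t+s\sin\vartheta\,(\rmd v-\kappa_2\rmd t).
\end{aligned}
\end{equation}
With $\Delta f_k=f_{k+1}-f_k$, the method of \cite{CHW} is
\begin{equation}\label{method}
\begin{aligned}
\Delta\ell_k&=\tau(v_{k+1}+\gamma s_ky_{k+1}\sin\vartheta_k),&
\Delta v_k&=-\tau\kappa_1\ell_{k+1}-2\zeta_1\Delta\ell_k+\sigma\Delta W_k,\\
\Delta\vartheta_k&=\tau s_ky_{k+1},&
\Delta y_k&=-2\tau\zeta_2s_k^2y_{k+1}+s_k\sin\vartheta_k\,(\Delta v_k-\tau\kappa_2).
\end{aligned}
\end{equation}
We attach to these systems the following linear equations for $B=(\beta,\bar\beta)\neq0$:
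\begin{align}
\rmd\beta&=s\cos\vartheta\,\bar\beta\,\rmd t,&
\rmd\bar\beta&=-2\zeta_2s^2\bar\beta\,\rmd t+s\beta(\rmd v-\kappa_2\rmd t),\label{B}\\
\Delta\beta_k&=\tau s_k\bar c_k\bar\beta_{k+1},&
\Delta\bar\beta_k&=-2\tau\zeta_2s_k^2\bar\beta_{k+1}+s_k\beta_k(\Delta v_k-\tau\kappa_2),\label{Bk}
\end{align}
where $\bar c_k=\int_0^1\cos(\vartheta_k+t\Delta\vartheta_k)\rmd t$. They serve two purposes.

First, on $\N_*$ they are the transverse linearizations. Changing the signs of $\beta,\ell,v,W$ turns the equations on $\N_\pi$ into those on $\N_0$, with $\kappa_2$ replaced by $-\kappa_2$. We therefore put $\kappa=\kappa_2$ for $*=0$ and $\kappa=-\kappa_2$ for $*=\pi$.

Second, $B=(\sin\vartheta,y)$ is an exact solution along every trajectory. Its norm
\[
r=(\sin^2\vartheta+y^2)^{1/2}
\]
measures the distance to $\N_0\cup\N_\pi$. A step of \eqref{Bk} is a product of two shears and a positive diagonal matrix, so $\N_+$ is invariant for the method too.

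Write $B=e^\rho(\cos\psi,\sin\psi)$, regard $\psi$ as a point of $\mathbb S=\R/\pi\mathbb Z$, and set $Z=(X,\psi,\rho)$ and $\M_*=\N_*\times\mathbb S$. A function of $Z$ defines a function on $\N_+$ through $B=(\sin\vartheta,y)$, and then $\rho=\log r$.

\subsection{One-step estimates}
Let $\bm\xi=(\ell,v,y)$ and, for a small $\delta_0>0$,
\[
H=1+\tfrac12(\kappa_1\ell^2+v^2+\gamma y^2)+\delta_0\ell v\asymp1+|\bm\xi|^2 .
\]
The coefficients of the equation for $Z$ do not depend on $\rho$. The diffusion field $\bm g$ is bounded with all its derivatives, and the drift and all its derivatives are $O(H^{1/2})$. Let $\mathcal S$ be the class of smooth functions on $\N\times\mathbb S$, or on $\M_*$, whose derivatives of all orders $\ge0$ are $O(e^{\eps H})$ for every $\eps>0$.

\begin{lemma}\label{le:step}
The method is uniquely solvable. With $w=\Delta W_k$, and $\bm g_0$ the $\bm\xi$-component of $\bm g(Z_k)$,
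\begin{equation}\label{step}
|\Delta Z_k-\bm g(Z_k)w|\le C(\tau H_k^{1/2}+w^2),\qquad
(1+c\tau)H_{k+1}\le H(\bm\xi_k+\bm g_0w)+C\tau .
\end{equation}
There are differential operators $\LL_j:\mathcal S+\R\rho\to\mathcal S$ such that, for $f\in\mathcal S+\R\rho$, $n\ge0$ and $\eps>0$,
\begin{equation}\label{Taylor}
\LL^\tau f=\LL f+\sum_{j=1}^n\tau^j\LL_jf+O(\tau^{n+1}e^{\eps H}).
\end{equation}
\end{lemma}
\begin{proof}
The drift of $\bm\xi$ has the form $J(\vartheta)\bm\xi+\bm j(\vartheta)$ with $J$ and $\bm j$ bounded. With $\dot\ell=v+\gamma sy\sin\vartheta$ and $\delta_0$ small,
\[
\nabla H\cdot J\bm\xi=-2\zeta_1\dot\ell^2-2\gamma\zeta_2s^2y^2+\delta_0(v\dot\ell-\kappa_1\ell^2-2\zeta_1\ell\dot\ell)\le-c|\bm\xi|^2 .
\]
The method reads $\bm\xi_{k+1}-\tau(J(\vartheta_k)\bm\xi_{k+1}+\bm j(\vartheta_k))=\bm\xi_k+\bm g_0w$. Hence it is uniquely solvable and $|\bm\xi_{k+1}|\le C(H_k^{1/2}+|w|)$. Convexity of $H$ gives the second inequality in \eqref{step}.

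The first inequality is now clear for $X$. The three factors of \eqref{Bk} act on $(\psi,\rho)$ as flows of fixed smooth bounded vector fields. The first runs for time $\sigma s_kw+O(\tau(H_k^{1/2}+|w|))$ and the other two for times $O(\tau)$. This gives the inequality for $(\psi,\rho)$.

The increment $\Delta Z_k$ is a smooth function of $(X_k,\psi_k,\tau,w)$ with polynomially bounded derivatives. Expand $f(Z_{k+1})-f(Z_k)$ in $(\tau,w)$, with remainder $O((\tau+|w|)^{2n+4}e^{\eps(H_k+w^2)})$, and take expectations. Odd powers of $w$ drop out. In the variables $(X,B)$, the step at $\tau=0$ equals $w$ times the diffusion field, and its $\tau$-derivative at $(\tau,w)=(0,0)$ is the drift. So the leading term is $\LL f$.
\end{proof}

Call $F$ \emph{admissible} if $F=AH+G$ with $A>0$ and $G\in C_c^\infty(\N\times\mathbb S)+\R\rho+\R$.

\begin{lemma}\label{le:exp}
Let $F$ be admissible. There are $p_0,R,C,\tau_0>0$ such that, for $0<p\le p_0$ and $0\le\tau\le\tau_0$,
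\[
\LL^\tau e^{pF}\le Ce^{pF}\ \text{ everywhere},\qquad \LL^\tau e^{pF}\le-\tfrac p2e^{pF}\ \text{ on }\{H\ge R\}.
\]
On each set $\{H\le R'\}$, we have $e^{-pF}\LL^\tau e^{pF}=p\LL F+O(p^2)+O(\tau)$ uniformly.
\end{lemma}
\begin{proof}
By \eqref{step}, $\Delta F\le\tau(C-cH)+\eta w+Cw^2$, where $\eta$ depends only on $Z_k$ and $\tau$, and $|\eta|\le CH^{1/2}$. For small $p$, a Gaussian integral gives $P_\tau e^{pF}\le e^{p\tau(C-cH)}e^{pF}$. Similarly, It\^o's formula gives $\LL e^{pF}\le p(C-cH)e^{pF}$. The two inequalities follow with $R=(C+1)/c$. The last assertion follows from the Taylor expansion used for \eqref{Taylor}.
\end{proof}

Fix $a>0$ so that Lemma \ref{le:exp} applies to $e^{a'H}$ for $0<a'\le4a$. By \eqref{step} we also have $\LL^\tau H\le C-cH$. Together with the strong law for martingales, these bounds give
\begin{equation}\label{moments}
\sup_t\E e^{4aH(X_t)}<\infty,\qquad \nu(e^{4aH})\le C,\qquad
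\limsup_{t\to\infty}\frac1t\int_0^tH(X_{t'})\rmd t'\le C\quad\text{a.s.}
\end{equation}
for every initial point and every stationary measure $\nu$. From now on $R$ is taken so large that almost every trajectory spends a positive fraction of time in $\{H\le R\}$.

\subsection{Ergodicity and Lyapunov exponents}
The next two propositions are proved in Section \ref{Sec:proof}.

\begin{prop}\label{prop:erg}
Let $\M$ be $\M_0$, $\M_\pi$ or $\N_+$.
\begin{itemize}
\item[(i)] For each nonempty open $O\subset\M$ there is $\tau_0>0$ with the following property. For $0\le\tau\le\tau_0$, the probability of hitting $O$ is positive from every point of $\M$, and is bounded below on compact sets.
\item[(ii)] For $0\le\tau\le\tau_0$, suppose that $\LL^\tau V\le-cV+C\mathbf 1_K$, with $V$ smooth, $\inf V>0$ and $K\subset\M$ compact. Then there is a unique stationary measure $\mu$ on $\M$, and
$|\E_xf(X_t)-\mu(f)|\le C(\tau)e^{-c(\tau)t}V(x)$ for all $|f|\le V$.
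\item[(iii)] On $\M_*$, the generator $\LL$ is hypoelliptic. If $\dot W$ is replaced by a smooth control, then from any point one can steer $(\ell,v)$ arbitrarily close to $0$ and increase $\rho$ by an arbitrarily large amount.
\end{itemize}
\end{prop}

Taking $V=H$, we obtain a unique stationary measure $\mu_*^\tau$ on $\M_*$. Put
\[
\lambda_*^\tau=\mu_*^\tau(\LL^\tau\rho),\qquad\mu_*=\mu_*^0,\qquad\lambda_*=\lambda_*^0 .
\]

\begin{prop}\label{prop:Poisson}
For every $f\in\mathcal S$ on $\M_*$ there is $u\in\mathcal S$ with $\LL u=\mu_*(f)-f$. If $f=O(H)$, then $u=O(H)$.
\end{prop}

The following lemma shows that $\lambda_*^\tau$ is the almost-sure exponent of the linearization. In particular, $\lambda_0^\tau$ is the exponent studied in \cite{CHW}.

\begin{lemma}\label{le:rate}
For every initial value of $(X,B)$, we have $t^{-1}\log|B_t|\to\lambda_*^\tau$ almost surely on the event
$\mathcal E_*=\{\operatorname{dist}(X_t,\N_*)\to0\}$.
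\end{lemma}
\begin{proof}
The function $\LL^\tau\rho$ is continuous and $O(H^{1/2})$. By \eqref{moments}, the occupation measures of $(X,\psi)$ are almost surely tight, and they integrate this function uniformly. Their limit points are stationary, by the Feller property. On $\mathcal E_*$ the limit points are carried by $\M_*$, so they equal $\mu_*^\tau$. Finally, $\rho_t-\int_0^t\LL^\tau\rho$ is a martingale with $L^2$-bounded increments, so it is $o(t)$ almost surely.
\end{proof}

\section{Error expansion for the numerical Lyapunov exponents}\label{Sec:lambda}

\begin{thm}\label{th:expansion}
Let $*\in\{0,\pi\}$. There are real numbers $c_{*,1},c_{*,2},\dots$ such that, for every $n\ge0$,
\begin{equation}\label{expansion}
\lambda_*^\tau=\lambda_*+c_{*,1}\tau+\dots+c_{*,n}\tau^n+O(\tau^{n+1})\qquad\text{as }\tau\to0 .
\end{equation}
Moreover, fix $\zeta_1,\kappa_1,\sigma$ and $E\in\R$. Then $c_{*,1}$ vanishes at no more than three points of the curve $\kappa-\zeta_2^2=E$. In particular, the order of convergence is exactly one for almost every $(\zeta_2,\kappa_2)$.
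\end{thm}
\begin{proof}
We work on $\M_*$. Proposition \ref{prop:Poisson} gives $F_0\in\rho+\mathcal S$ with $\LL F_0=\lambda_*$. It then gives, recursively, functions $F_j\in\mathcal S$ and constants $c_{*,j}$ with
\[
\LL F_j+\sum_{i=1}^j\LL_iF_{j-i}=c_{*,j},\qquad j\ge1 .
\]
In particular, $c_{*,1}=\mu_*(\LL_1F_0)$. By \eqref{Taylor},
\[
\LL^\tau\Big(\sum_{j=0}^n\tau^jF_j\Big)=\lambda_*+\sum_{j=1}^nc_{*,j}\tau^j+O(\tau^{n+1}e^{aH}).
\]
Integrate against $\mu_*^\tau$. The left side gives $\lambda_*^\tau$, because $\mu_*^\tau(\LL^\tau u)=0$ for $u\in\mathcal S$. The remainder is $O(\tau^{n+1})$ by \eqref{moments}. This proves \eqref{expansion}.

For the second assertion, put $q=(1+2\tau\zeta_2)^{1/2}$. Eliminating $\bar\beta$ from \eqref{Bk} gives
\[
q^2\Delta\beta_k-\Delta\beta_{k-1}=\tau(\Delta v_k-\tau\kappa)\beta_k .
\]
Hence $\phi_k=q^k\beta_k$ and $\tilde\phi_k=\tau^{-1}\Delta\phi_{k-1}$ satisfy
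\begin{equation}\label{undamped}
\Delta\phi_k=\tau\tilde\phi_{k+1},\qquad
\Delta\tilde\phi_k=(q^{-1}\Delta v_k-\tau E_\tau)\phi_k,\qquad
E_\tau=q^{-1}\big(\kappa-\tau^{-2}(q-1)^2\big).
\end{equation}
We have $q^{-1}=1+k_1\tau+O(\tau^2)$ and $E_\tau=E+k_2\tau+O(\tau^2)$, where
\[
k_1=-\zeta_2,\qquad k_2=\zeta_2^3-E\zeta_2 .
\]

The vector $(\phi_k,\tilde\phi_k)$ is $q^k$ times a fixed invertible linear image of $B_k$, and the analogous statement holds in continuous time. So the first part of the proof applies to \eqref{undamped}, whose exponent is
\[
\lambda_*^\tau+\tau^{-1}\log q=\lambda_*^\tau+\zeta_2-\tau\zeta_2^2+O(\tau^2).
\]
The limiting generator of \eqref{undamped}, its stationary measure and its function $F_0$ depend on $(\zeta_2,\kappa)$ only through $E$.

Give $\tau$ weight $1$ and $w$ weight $1/2$, so that $\LL_1$ collects the terms of weight $2$ in one step. The numbers $k_1,k_2$ first enter \eqref{undamped} at weights $3/2$ and $2$. Their products, and the $O(\tau^2)$ corrections above, have weight at least $5/2$. Thus $\LL_1$ is affine in $(k_1,k_2)$, and
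\[
c_{*,1}=\zeta_2^2+d_0-d_1\zeta_2+d_2(\zeta_2^3-E\zeta_2),
\]
where $d_0,d_1,d_2$ depend only on $\zeta_1,\kappa_1,\sigma,E$. This polynomial in $\zeta_2$ has degree at most three, and it is nonzero because the coefficient of $\zeta_2^2$ is $1$.
\end{proof}

\section{Almost-sure stability for the continuous and discrete nonlinear systems}\label{Sec:class}

\begin{thm}\label{th:class}
The following statements hold for \eqref{system} for all parameters. If $\lambda_0\lambda_\pi\ne0$, they also hold for \eqref{method} for $0<\tau\le\tau_0$, where $\tau_0$ depends only on the parameters. Let $x\in\N_+$ be arbitrary.
\begin{itemize}
\item[(i)] $\PP_x(\mathcal E_*)>0$ if and only if $\lambda_*<0$. Almost surely on $\mathcal E_*$,
\[
\lim_{t\to\infty}t^{-1}\log\operatorname{dist}(X_t,\N_*)=\lambda_*^\tau=\lambda_*+O(\tau).
\]
\item[(ii)] If $\min\{\lambda_0,\lambda_\pi\}<0$, then $\PP_x(\mathcal E_0\cup\mathcal E_\pi)=1$.
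\item[(iii)] There is a stationary measure $\hat\nu^\tau$ on $\N_+$ if and only if $\min\{\lambda_0,\lambda_\pi\}>0$. In that case it is unique, the law of $X_t$ converges to it exponentially in total variation, and $\hat\nu^\tau\to\hat\nu^0$ weakly as $\tau\to0$.
\end{itemize}
\end{thm}

The proof uses two Lyapunov functions. For $0<\delta\le\frac12$, let
\[
\OO_*(\delta)=\{0<r<\delta,\ \cos(\vartheta-*)>0\}.
\]
Functions on $\M_*$ are extended to $\N\times\mathbb S$ so as not to depend on $(\vartheta,y)$. Let $u_*\in\mathcal S$, with $u_*=O(H)$, solve $\LL(\rho+u_*)=\lambda_*$ on $\M_*$.

\subsection{Nonzero exponents}
\begin{lemma}\label{le:V}
Let $\varsigma\in\{1,-1\}$, and let $I$ be a nonempty set of indices $*$ with $\varsigma\lambda_*<0$. There are positive constants $p,A,\delta,R,\tau_0$ and a smooth function $V\asymp r^{\varsigma p}e^{pAH}$ on $\N_+$ such that, for $0\le\tau\le\tau_0$,
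\[
\LL^\tau V\le CV\ \text{ on }\N_+,\qquad
\LL^\tau V\le-cV\ \text{ on }\{H\ge R\}\cup\bigcup_{*\in I}\OO_*(\delta).
\]
\end{lemma}
\begin{proof}
Let $u=\frac12(1+\cos\vartheta)u_0+\frac12(1-\cos\vartheta)u_\pi$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $n\ge1$, choose a smooth $\varphi_n$ such that $\varphi_n'(h)=e^{ah}$ for $h\le n+1$, $0\le\varphi_n''\le a\varphi_n'$ everywhere, and $\varphi_n''=0$ on $[n+2,\infty)$. With constants independent of $n$,
\[
\LL\varphi_n(H)\le\varphi_n'(H)\big(\LL H+\tfrac a2|\bm g\cdot\nabla H|^2\big)\le C_0-cH\varphi_n'(H).
\]
Let $\lambda=\min_{*\in I}|\lambda_*|$ and $\eps=\lambda/(2C_0)$, and consider the admissible function
\[
F=\varsigma\big(\rho+\chi(H-n)u\big)+\eps\varphi_n(H).
\]
On $\M_*$ with $*\in I$, the generator applied to the first term equals $-|\lambda_*|$ for $H\le n$. It is at most $Ce^{aH/2}$ for $n\le H\le n+1$, and at most $CH^{1/2}$ for $H\ge n+1$. For large $n$, the term $-\eps cH\varphi_n'(H)$ dominates both bounds. Hence $\LL F\le-\lambda/2$ on all of $\M_*$.

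Fix such an $n$, and take $R$ from Lemma \ref{le:exp}. By compactness, $\LL F\le-\lambda/3$ on $\OO_*(\delta)\cap\{H\le R\}$ for small $\delta$. Now choose $p$, and then $\tau_0$, small. Lemma \ref{le:exp} shows that $V=e^{pF}$ has the stated properties.
\end{proof}

\subsection{A zero exponent}
\begin{lemma}\label{le:crit}
Let $\tau=0$ and $\lambda_*=0$. There are $p,\delta,R>0$ and smooth functions $\Psi_+,\Psi_-$ on $\N_+$ such that
\begin{itemize}
\item[(a)] $\LL\Psi_\pm\le-r^p$ on $\OO_*(\delta)\cup\{H\ge R\}$, and $|\bm g\cdot\nabla\Psi_\pm|^2\le Ce^{3aH}$ on $\N_+$;
\item[(b)] $\Psi_\pm\mp\log r$ is bounded on $\OO_*(\delta)\cap\{H\le R\}$;
\item[(c)] $\Psi_-$ is bounded below on $\N_+$, and $\Psi_+$ is bounded below outside $\OO_*(\delta)$.
\end{itemize}
\end{lemma}
\begin{proof}
On $\M_*$, put $F=\rho+u_*$, $\Gamma=|\bm g\cdot\nabla F|^2$ and $\bar\Gamma=\mu_*(\Gamma)$. We claim that $\bar\Gamma>0$. Otherwise $\Gamma\equiv0$, since $\mu_*$ has full support. As $\LL F=0$, the Stratonovich drift also annihilates $F$. Then $F$ is constant along controlled trajectories, which contradicts Proposition \ref{prop:erg}(iii).

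Take $u'\in\mathcal S$ with $\LL u'=\bar\Gamma-\Gamma$, and for $0<p\le\frac12$ set
\[
\Theta=e^{p\rho}\big(1+pu_*+\tfrac{p^2}2(u_*^2+u')\big).
\]
The function $e^{-p\rho}\LL\Theta$ is a polynomial in $p$ with coefficients in $\mathcal S$. The Taylor series of $\Theta$ in $p$ begins with $1+pF+\frac{p^2}2(F^2+u')$, and $\LL F^2=\Gamma$ on $\M_*$. So this polynomial equals $\frac{p^2}2\bar\Gamma+O(p^3e^{aH/2})$ on $\M_*$.

Let $\chi(\vartheta)\in[0,1]$ be smooth, equal to $1$ near $*$, and supported in $\{\cos(\vartheta-*)>0\}$. On the support of $\chi$, the distance to $\N_*$ is $O(r)$. On the support of $\chi'$, we have $c\le r\le CH^{1/2}$. Therefore, on $\N_+$ and uniformly in $p$,
\[
\LL(\chi F)=O(re^{aH/2}),\qquad
\LL(\chi\Theta)=r^p\big(\tfrac{p^2}2\bar\Gamma\chi+O((p^3+r)e^{aH/2})\big).
\]
It\^o's formula also gives $\LL(r^pe^{aH})\le r^p(C_1-4e^{aH})$, with $C_1$ independent of $p$. Define
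\[
\Psi_\pm=\chi\Big(\pm F-\frac{2C_1}{p^2\bar\Gamma}\Theta\Big)+r^pe^{aH}.
\]
Then
\[
r^{-p}\LL\Psi_\pm\le C_1(1-\chi)-4e^{aH}+C\big(p+r^{1-p}+p^{-2}r\big)e^{aH/2}.
\]
Choose $p$ small, and then $\delta$ small and $R$ large. This gives the drift bound in (a). The gradient bound and (b) follow from the definition.

For (c), note that for fixed $p$ the term containing $\Theta$ is at most $\frac12r^pe^{aH}+C$ in absolute value. The inequality $e^x\ge x/p-C(p)$ gives $r^pe^{aH}\ge\chi\,(\log r+aH/p)-C(p)$. Hence
\[
\Psi_-\ge\chi\big(-\tfrac12\log r+\tfrac{a}{2p}H-u_*\big)-C(p).
\]
Since $u_*=O(H)$, this is bounded below if $p$ was chosen small enough. Outside $\OO_*(\delta)$ we have $r\ge\delta$ on the support of $\chi$, so $\Psi_+$ is bounded below there.
\end{proof}

\subsection{Proof of Theorem \ref{th:class}}
\begin{proof}
We may enlarge $R$ and decrease $\delta$ so that they serve in all applications of the two lemmas.

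\emph{Step 1: a plane with $\lambda_*<0$.} Take $V$ from Lemma \ref{le:V} with $\varsigma=1$ and $I=\{*\}$. Then $e^{ct}V(X_t)$, stopped on leaving $\OO_*(\delta)$, is a supermartingale. At the exit time $r\ge\delta$. Indeed, a numerical step that ends with $r<\delta$ has $|\Delta\vartheta_k|\le C\tau$, so it cannot jump to the other plane. Since $V\ge cr^p$, the exit probability is at most $CV(x)\delta^{-p}$. If there is no exit, then $r\to0$.

Hence there is $\delta'>0$, independent of $\tau$, such that
\begin{equation}\label{half}
\PP_x(\mathcal E_*)\ge\tfrac12\qquad\text{on }\OO_*(\delta')\cap\{H\le R\}.
\end{equation}
By Proposition \ref{prop:erg}(i), $\PP_x(\mathcal E_*)$ is positive on $\N_+$ and bounded below on compact subsets.

\emph{Step 2: a plane with $\lambda_*\ge0$.} We show that
\[
D_*=(\N_+\cap\{H\le R\})\setminus\OO_*(\delta)
\]
is hit almost surely from every point of $\N_+$. If $\lambda_*>0$, use Lemma \ref{le:V} with $\varsigma=-1$. Then $\inf V>0$, and $e^{ct}V(X_t)$ is a supermartingale until $D_*$ is hit, so the hitting time is finite.

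If $\lambda_*=0$ and $\tau=0$, use $\Psi_-$. On the event that $D_*$ is never hit, the supermartingale convergence theorem shows that $\Psi_-(X_t)$ stays bounded and $\int_0^\infty r_t^p\rmd t<\infty$. On this event the process spends infinite time in $\OO_*(\delta)\cap\{H\le R\}$. There $r_t$ is bounded away from zero by Lemma \ref{le:crit}(b). So the event is null.

By the Markov property, $D_*$ is visited at arbitrarily late times, and $\PP_x(\mathcal E_*)=0$. Together with Step 1, Lemma \ref{le:rate} and Theorem \ref{th:expansion}, this proves (i).

\emph{Step 3: proof of (ii).} If both exponents are negative, let $D=\N_+\cap\{H\le R\}$. Otherwise let $D=D_*$, where $*$ is the index with $\lambda_*\ge0$. In both cases $D$ is visited at arbitrarily late times. It is covered by a compact subset of $\N_+$ and by sets on which \eqref{half} holds. Thus $h(x)=\PP_x(\mathcal E_0\cup\mathcal E_\pi)$ is bounded below on $D$ by a positive constant. By L\'evy's zero--one law, $h(X_t)$ converges to the indicator of $\mathcal E_0\cup\mathcal E_\pi$. This limit must be $1$.

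\emph{Step 4: both exponents positive.} Take $\varsigma=-1$ and $I=\{0,\pi\}$. Then $V$ has compact sublevel sets in $\N_+$, and $\LL^\tau V\le-cV+C\mathbf 1_K$ with $K=\{H\le R,\ r\ge\delta\}$. Proposition \ref{prop:erg}(ii) gives $\hat\nu^\tau$, its uniqueness and the exponential convergence.

Moreover $\hat\nu^\tau(V)\le C$, so the family $(\hat\nu^\tau)$ is tight in $\N_+$. By \eqref{Taylor}, any limit point $\nu$ as $\tau\to0$ satisfies $\nu(\LL f)=0$ for all $f\in C_c^\infty(\N_+)$. Since the martingale problem is well posed, such a measure is stationary \cite[Theorem 4.9.17]{EK}. Hence $\nu=\hat\nu^0$.

\emph{Step 5: nonexistence.} If an exponent is negative, (ii) excludes a stationary measure on $\N_+$. Suppose that $\tau=0$, $\lambda_*=0$, and $\nu$ is stationary on $\N_+$. By Lemma \ref{le:crit}, for large $M$ the set $U=\{\Psi_+<-M\}$ is a nonempty open subset of $\OO_*(\delta)$. Take a smooth concave function $h$ with $0<h'\le1$ on $(-\infty,-M)$ and $h'=0$ on $[-M,\infty)$. Then $G=h(\Psi_+)$ satisfies $\LL G\le0$ on $\N_+$ and $\LL G<0$ on $U$.

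For the stationary process, $t^{-1}(G(X_t)-G(X_0))\to0$ in probability. By Lemma \ref{le:crit}(a) and \eqref{moments}, the martingale part of $G(X_t)$ has variance $O(t)$. Hence $t^{-1}\int_0^t\LL G\to0$ in probability. Birkhoff's theorem gives $\nu(\LL G)=0$, and so $\nu(U)=0$. This contradicts Proposition \ref{prop:erg}(i).
\end{proof}

\section{A counterexample to the conjecture}\label{Sec:counter}
In this section we take
\begin{equation}\label{scaling}
2\zeta_1=\eps^{-1},\qquad\kappa_1=\sigma^2=2\eps^{-1},\qquad\gamma\in(0,1)\ \text{arbitrary}.
\end{equation}
The following expansion is proved in Appendix \ref{app}.

\begin{prop}\label{prop:L}
Let $m=1+\kappa-\zeta_2^2$. As $\eps\to0$, uniformly for $m\in[\frac14,2]$,
\[
\lambda_*=-\zeta_2+\eps L_1(m)+\eps^2L_2(m)+O(\eps^3),
\]
where $L_1(m)=\frac m{1+m}+\frac1{4m}$ and
\[
L_2(m)=\frac{m(4m+3)}{(1+m)^2}+\frac1{4m(1+m)}+\frac{m(3-m)}{(1+m)^3}+\frac{3(1-m)}{4m(1+m)^2}-\frac1{2(4+m)} .
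\]
\end{prop}

\begin{thm}\label{th:counter}
Assume \eqref{scaling}, and let
\[
\kappa_2=\eps^{2/3},\qquad\zeta_2=\tfrac34\eps+\tfrac{81}{40}\eps^2+\tfrac18\eps^{7/3}.
\]
Then
\[
\lambda_0=\tfrac{79}{200}\eps^{8/3}+O(\eps^3),\qquad\lambda_\pi=-\tfrac{79}{200}\eps^{8/3}+O(\eps^3).
\]
Consequently, for small $\eps$ we have $\lambda_0>0$, but there is no stationary measure on $\N_+$. From every point of $\N_+$ the solution converges almost surely to $\N_\pi$. The same holds for \eqref{method} with small $\tau$.
\end{thm}
\begin{proof}
We have $L_1(1)=\frac34$, $L_1'(1)=0$, $L_1''(1)=\frac14$, $L_2(1)=\frac{81}{40}$, and
\[
L_2'(1)=1-\tfrac3{16}-\tfrac14-\tfrac3{16}+\tfrac1{50}=\tfrac{79}{200}.
\]
Substitute $m=1\pm\eps^{2/3}+O(\eps^2)$ in Proposition \ref{prop:L}, and apply Theorem \ref{th:class}.
\end{proof}

The other sign patterns occur as well. Take $\kappa_2=\frac12$, and note that $L_1(\frac32)=\frac{23}{30}$ and $L_1(\frac12)=\frac{25}{30}$. For small $\eps$, the choices $\zeta_2=\frac12\eps,\ \frac45\eps,\ \eps$ give $(\lambda_0,\lambda_\pi)$ the signs $(+,+)$, $(-,+)$, $(-,-)$, respectively.

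\section{Proofs of propositions in Section \ref{Sec:pre}}\label{Sec:proof}
\subsection{Proof of Proposition \ref{prop:erg}}
Besides the support theorem, we use two classical facts. Under the parabolic H\"ormander condition, the generator is hypoelliptic and the transition density is jointly smooth in time and both space variables \cite{IK}. An irreducible aperiodic Markov process that satisfies the drift inequality in (ii) with $K$ petite has the ergodic properties stated there; see \cite[Theorem 15.0.1]{MT} and \cite[Theorem 5.2]{DMT}.

\begin{proof}
In the variables $(X,B)$ the It\^o and Stratonovich forms agree. Replace $\dot W$ by a smooth control $h$. The acceleration $\alpha=\ddot\ell$ is an affine function of $h$ with positive slope, so we may use it as the control. This changes neither the trajectories, nor the controllability of their linearizations, nor the H\"ormander condition. The control system is
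\begin{equation}\label{control}
\ddot\ell=\alpha,\qquad\ddot\vartheta+2\zeta_2\dot\vartheta+(\kappa-\alpha)S(\vartheta)=0 .
\end{equation}
On $\N_+$ we have $S=\sin$ and $\kappa=\kappa_2$. The space $\M_*$ is a quotient of the case $S(\vartheta)=\vartheta$, $(\vartheta,\dot\vartheta)\in\R^2\setminus\{0\}$.

\emph{Step 1: nondegeneracy.} From each initial point, some constant $\alpha$ makes $S(\vartheta(t))$ vanish at least twice. In the linear case, take $\kappa-\alpha>\zeta_2^2$. If $S=\sin$ and $\vartheta(0)\ne\pi$, take $\kappa-\alpha$ so large that the energy lies below the separatrix and $\vartheta=0$ is a focus. If $\vartheta(0)=\pi$, take $\alpha-\kappa$ large instead.

Linearize \eqref{control} along this trajectory, on an interval $[0,T]$ containing two zeros. A nonzero covector, applied to the variation of the endpoint, gives
\[
\int_0^T\big(d_0+d_1t+\eta(t)S(\vartheta(t))\big)\,\delta\alpha(t)\,\rmd t .
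\]
Here $\eta$ solves the adjoint pendulum equation, and $(d_0,d_1,\eta)\ne0$. If the kernel vanished identically, the two zeros would force $d_0=d_1=0$, and then $\eta\equiv0$. So the endpoint map is a submersion.

The kernel is analytic in $t$. Up to sign, its derivatives at $t=0$ are the values of the pulled-back covector on the brackets $\operatorname{ad}^j_{Y_0}Y_1$, where $Y_0$ is the field of \eqref{control} for this $\alpha$, and $Y_1=\partial_\alpha Y_0$. Hence these brackets span at the initial point. This is the parabolic H\"ormander condition.

\emph{Step 2: approximate controllability.} With $\varpi=\dot\vartheta-\dot\ell S$, equation \eqref{control} becomes
\[
\dot\vartheta=\varpi+\dot\ell S,\qquad
\dot\varpi=-\kappa S-(2\zeta_2+\dot\ell S')(\varpi+\dot\ell S).
\]
The value of $\dot\ell$ can be changed quickly, with negligible effect on $(\ell,\vartheta,\varpi)$. First move $\ell$ to its target. Then take $\dot\ell=\sqrt{2k}\sin\omega t$, with $k\ge0$ piecewise constant, and let $\omega\to\infty$. By averaging, $\ell$ stays fixed and
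\[
\dot\vartheta=\varpi,\qquad\dot\varpi=-\kappa S-2\zeta_2\varpi-kSS' .
\]
In particular, we can approximate any jump $\varpi\mapsto\varpi-k'SS'$ with $k'\ge0$.

In the linear case, a large constant $k$ rotates the line of $(\vartheta,\varpi)$ through all directions. A jump at a moment when $\vartheta\neq0$ makes $|B|$ arbitrarily large. With Step 1, this proves (iii).

Now let $S=\sin$. The free motion, with $k=0$, leaves $\{\sin2\vartheta=0\}$ at once. A jump then makes $|\varpi|$ so large that the pendulum completes a turn. Consider a target $(\vartheta_1,\varpi_1)$ with $\sin2\vartheta_1>0$. During the turn, jump to a very large positive $\varpi$ at a point where $\sin2\vartheta<0$. Move freely to $\vartheta_1$, and jump down to $\varpi_1$. Targets with $\sin2\vartheta_1<0$ are symmetric. Thus every nonempty open subset of $\M$ can be reached from every point.

\emph{Step 3: proof of (i).} With $\Delta W_k=\tau h(t_k)$, equations \eqref{method} and \eqref{Bk} form a smooth consistent one-step method for the controlled equation. So the discrete endpoint maps converge locally uniformly as $\tau\to0$. The same is true of their first derivatives with respect to the initial point and to finitely many parameters of $h$.

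For a compact $K\subset\M$, finitely many controls suffice to steer every point of $K$ into $O$. They still do so for small $\tau$. Hence $O$ is hit from every point of $K$ with positive probability. This follows from the positivity of Gaussian densities if $\tau>0$, and from the support theorem if $\tau=0$.

It remains to find a compact set, independent of $\tau$, that can be reached from everywhere. The set $\{H\le R\}$ is always reached, and it is compact in $\M_*$. For $\N_+$, apply (iii) on the compact sets $\M_*\cap\{H\le R\}$. By continuity, there are $\delta,\tau_0>0$ such that from each point of $\{H\le R,\ 0<r\le\delta\}$ the process reaches, with positive probability, a point with $H<R$ and with $r$ at least doubled. Iterating, it reaches the compact set $\{H\le R,\ r\ge\delta\}$.

The probability of hitting $O$ by a given time is lower semicontinuous in the initial point. This gives a lower bound on compact sets, within a bounded time.

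\emph{Step 4: proof of (ii).} For $\tau=0$, continuity of the density gives open sets $O,O'$ such that the transition kernel from $O$ dominates a multiple of Lebesgue measure on $O'$, for all times in some interval.

For $\tau>0$, use Step 1 to choose a point $x_0$, a time $T$, and a family of controls with $\dim\M$ parameters whose endpoint map is a local diffeomorphism. Let $x_1$ be the endpoint at the central parameter. By the $C^1$ convergence in Step 3, there is a ball $O\ni x_0$, independent of $\tau$, with the following property. For small $\tau$, for $x\in\bar O$, and for $n=\lfloor T/\tau\rfloor$ or $\lfloor T/\tau\rfloor+1$, the map $(\Delta W_0,\dots,\Delta W_{n-1})\mapsto X_n$ takes the value $x_1$ at a point where its differential is onto. By the implicit function theorem and compactness, both $n$-step kernels from $\bar O$ dominate a multiple of Lebesgue measure on a neighborhood of $x_1$.

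In both cases, (i) now shows that the process is irreducible and aperiodic and that compact sets are petite. This proves (ii).
\end{proof}

\subsection{Proof of Proposition \ref{prop:Poisson}}
\begin{proof}
Write $Y_t$ for the process on $\M_*$, and assume $\mu_*(f)=0$. Put $u(x)=\int_0^\infty\E_xf(Y_t)\rmd t$. Proposition \ref{prop:erg}(ii), with $V=e^{\eps H}$ for $0<\eps\le a$, gives $u=O(e^{\eps H})$. With $V=H$, it gives $u=O(H)$ when $f=O(H)$. The equation $\LL u=-f$ holds in distributions, so $u$ is smooth. It remains to bound the derivatives of orders up to a given $m$ by $Ce^{\eps H}$.

Let $\chi\in C_c^\infty(\M_*)$ be nonnegative, with derivatives of orders $1,\dots,m$ bounded by $1$. Set $I_t=\int_0^t\chi(Y_{t'})\rmd t'$. The function $\tilde f=f+\chi u$ belongs to $\mathcal S$, and $(\LL-\chi)u=-\tilde f$. Hence
\begin{equation}\label{FK}
u(x)=\E_x\big[e^{-I_T}u(Y_T)\big]+\int_0^T\E_x\big[e^{-I_t}\tilde f(Y_t)\big]\rmd t .
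\end{equation}

Let $D^i$ denote the $i$th derivative with respect to the initial point, and put
\[
N_t=1+\sum_{i=1}^m|D^i(Y_t,I_t)|^{2m!/i}.
\]
The coefficients of the equation for $D^i(Y,I)$ are sums of products of derivatives of $(Y,I)$ whose orders add up to $i$. Each such product is at most $N^{i/(2m!)}$. It is multiplied by a factor that is $O(H^{1/2})$ in the drift and $O(1)$ in the diffusion. By It\^o's formula, $N$ has drift at most $CH^{1/2}N$ and diffusion coefficient at most $CN$ in absolute value, with $C$ independent of $\chi$. Therefore $U_t=e^{-I_t}e^{\eps H(Y_t)}N_t$ has drift at most
\[
\big(\eps(C-cH)+CH^{1/2}-\chi\big)U_t .
\]
Choose $\chi$ equal to a large constant on a large compact set, and cut it off slowly. Then this drift is at most $-U_t$, and $\E_xU_t\le Ce^{-t}e^{\eps H(x)}$.

The first term of \eqref{FK} thus tends to zero as $T\to\infty$. By the chain rule, $|D^i(e^{-I_t}\tilde f(Y_t))|\le CU_t$ for $i\le m$. We may therefore differentiate under the integral in \eqref{FK} with $T=\infty$, which gives $|D^iu|\le Ce^{\eps H}$.
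\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:L}}\label{app}
We work in the stationary regime on $\M_*$, and $\E$ denotes the mean under $\mu_*$. Under \eqref{scaling}, $\ell$ and $v$ are independent centered Gaussian variables with variances $\eps/2$ and $1$.

Put $\phi=e^{\zeta_2t}\beta$, $\chi=\dot\phi-v\phi$, $b=2\mathrm i\sqrt m$ and $D=b+2$. By \eqref{B},
\[
\dot\phi=\chi+v\phi,\qquad\dot\chi=-m\phi-v\chi-(v^2-1)\phi .
\]
Let $\Xi=\chi+b\phi/2$ and $z=\overline\Xi/\Xi$. Then $z$ is a smooth function of $(v,\psi)$ with $|z|=1$, and
\[
\frac{\dot\Xi}{\Xi}=\frac b2-vz-\frac{(v^2-1)(1-z)}b,\qquad
\dot z=-bz-(1-z^2)v-\frac{(1-z)^2(v^2-1)}b .
\]
Let $h_{jn}$ be the product of the monic Hermite polynomials of degree $j$ in $\ell$ and degree $n$ in $v$, for the variances above. Write $[kjn]=[k,j,n]=\E(z^kh_{jn})$. Thus $[000]=1$, and all other $[0jn]$ vanish. Since $\log|\Xi|-\rho-\zeta_2t$ is stationary,
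\begin{equation}\label{lam}
\lambda_*+\zeta_2=\operatorname{Re}\big(-[101]+b^{-1}[102]\big).
\end{equation}

We have
\begin{gather*}
\LL h_{jn}=jh_{j-1,n+1}-\tfrac n\eps(h_{jn}+2h_{j+1,n-1}),\qquad vh_{jn}=h_{j,n+1}+nh_{j,n-1},\\
(v^2-1)h_{jn}=h_{j,n+2}+2nh_{jn}+n(n-1)h_{j,n-2}.
\end{gather*}
For $k\ge1$, the relation $\E\LL(z^kh_{jn})=0$ is the following identity, which we call $(kjn)$:
\begin{multline}\label{hier}
\tfrac n\eps\big([k,j,n]+2[k,j+1,n-1]\big)=j[k,j-1,n+1]-kb[k,j,n]\\
-k\,\E\Big(z^{k-1}\big\{(1-z^2)v+b^{-1}(1-z)^2(v^2-1)\big\}h_{jn}\Big).
\end{multline}
All estimates below are uniform for $m\in[\frac14,2]$.

\emph{Step 1: orders of magnitude.} We claim that, for every integer $d\ge0$,
\begin{equation}\label{order}
[kjn]=O(\eps^d)\qquad\text{if }j\ge d-1\text{ and }j+n\ge d .
\end{equation}
This is clear for $d=0$. Assume it for $d-1$. If $j\ge d-1$ and $n\ge1$, the right side of \eqref{hier} is $O(\eps^{d-1})$. Hence
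\[
[kjn]=(-2)^n[k,j+n,0]+O(\eps^d).
\]
For $N\ge d$, insert this into $(kN0)$. Then $(2N+kb)[kN0]$ equals, up to $O(\eps^d)$, a bounded linear combination of $[k',N+1,0]$ and $[k',N+2,0]$ with $|k'-k|\le1$. Also $[kN0]=O(\eps^{N/2})$, since $|z|=1$. Downward induction from $N\ge2d$ gives $[kN0]=O(\eps^d)$ for all $N\ge d$. This proves \eqref{order}.

By \eqref{order} and $(k00)$, every moment except $[000]$ is $O(\eps)$. The moment $[000]$ appears only in $(101)$ and $(102)$. So $(k0n)$ gives $[k0n]=O(\eps^2)$ for $n\ge2$ and $(k,n)\ne(1,2)$. For $k\ge2$, the pair $(k01)$, $(k10)$ gives $[k01],[k10]=O(\eps^2)$. Thus every moment is $O(\eps^2)$, except $[110]$, $[101]$, $[102]$ and the moments $[k00]$.

\emph{Step 2: first order.} Modulo $O(\eps^2)$, the identities $(101)$, $(110)$, $(102)$, $(100)$, $(200)$ read
\begin{gather*}
[101]+2[110]=-\eps,\qquad[101]=b[110],\qquad[102]=-\eps/b,\\
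b^2[100]=2[102],\qquad b[200]=-[101]-[102]/b .
\end{gather*}
Therefore, modulo $O(\eps^2)$,
\[
[110]=-\frac\eps D,\qquad[101]=-\frac{\eps b}D,\qquad[100]=-\frac{2\eps}{b^3},\qquad[200]=\frac\eps D+\frac\eps{b^3}.
\]

\emph{Step 3: second order.} From now on, equalities hold modulo $O(\eps^3)$. By \eqref{order}, moments with $j\ge2$ and $n\ge1$ are negligible. The identities $(111)$, $(120)$, $(211)$, $(220)$, $(112)$, $(212)$ read
\begin{align*}
[111]+2[120]&=\eps[102],&2[111]&=b[120],\\
[211]+2[220]&=-2\eps[110],&[211]&=b[220],\\
[112]&=2\eps[110]/b,&[212]&=-2\eps[110]/b .
\end{align*}
Thus
\[
[111]=-\frac{\eps^2}{b+4},\qquad[211]=\frac{2b\eps^2}{D^2},\qquad[212]=-[112]=\frac{2\eps^2}{bD}.
\]
The identities $(101)$, $(110)$, $(102)$ now read
\begin{align*}
[101]+2[110]&=-\eps\big(1+b[101]-[200]-4b^{-1}[101]\big),\\
[101]-b[110]&=-[211]+b^{-1}\big([212]-2[112]\big),\\
[102]+2[111]&=-\tfrac\eps2\big(b[102]+b^{-1}(2-8[102]-4[100]+2[200])\big).
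\end{align*}
Inserting the values found above, we obtain
\begin{align*}
[101]&=-\frac{\eps b}D+\eps^2\Big(\frac{b^3-3b}{D^2}+\frac1{b^2D}-\frac{4b}{D^3}+\frac{12}{b^2D^2}\Big),\\
[102]&=-\frac\eps b+\eps^2\Big(\frac2{b+4}+\frac12-\frac4{b^2}-\frac5{b^4}-\frac1{bD}\Big).
\end{align*}
Odd powers of $b$ are purely imaginary, so \eqref{lam} becomes
\[
\lambda_*+\zeta_2=\eps\operatorname{Re}\Big(\frac bD-\frac1{b^2}\Big)
+\eps^2\operatorname{Re}\Big(\frac{3b-b^3}{D^2}-\frac2{b^2D}+\frac{4b}{D^3}-\frac{12}{b^2D^2}+\frac2{b(b+4)}\Big).
\]
With $b=2\mathrm i\sqrt m$ and $D=2(1+\mathrm i\sqrt m)$, these real parts are $L_1(m)$ and $L_2(m)$, term by term. \qed

\end{document}
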